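\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\SL}{\mathrm{wSL}}
\newcommand{\wL}{\mathrm{wL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Tube}{\mathrm{Tube}}
\newcommand{\cl}{\mathrm{cl}}
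\newcommand{\weq}[1]{\stackrel{#1}{\sim}}
\DeclareMathOperator{\ldet}{ldet}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Finite type invariants of welded string links and links]{The Goussarov--Habiro conjecture for welded string links, and finite type invariants of welded links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two welded string links are $\w_k$-equivalent if and only if they agree on all finite type invariants of degree $<k$, for every $k$ and any number of components. This was known for one component, by Meilhan and Yasuhara, and for $k\le 3$, by Casejuane and Meilhan. A complete set of invariants is given by Milnor invariants and a non-commutative torsion. We obtain a normal form up to $\w_k$-equivalence, and we determine all finite type invariants with values in any abelian group. The classification carries over to ribbon tubes in $4$-space. We also show that two welded links agree on all finite type invariants if and only if they are $\w_k$-equivalent for all $k$, and that for links there is no degree-by-degree version of this statement.
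\end{abstract}

\maketitle

\section{Introduction}

Finite type invariants are defined by the vanishing of certain alternating sums, a condition which says little about what they measure. For classical knots this was explained by M.~Goussarov \cite{Gou} and K.~Habiro \cite{Habiro}: the invariants of degree $<k$ detect exactly the $C_k$-equivalence class. The corresponding assertion for string links is known as the Goussarov--Habiro conjecture.

The same problem arises in welded knot theory, a quotient of virtual knot theory which describes ribbon surfaces in $4$-space through S.~Satoh's Tube map \cite{Satoh}. There, finite type invariants are defined by virtualizing crossings \cite{GPV}. J.-B.~Meilhan and A.~Yasuhara \cite{MY} built a welded counterpart of clasper theory, called Arrow calculus, and used it to define the $\w_k$-equivalence. They proved that all welded knots are $\w_k$-equivalent, and that welded long knots are classified up to $\w_k$-equivalence by their invariants of degree $<k$, all of which come from the Alexander polynomial. They asked whether invariants of degree $<k$ also classify welded \emph{string links} up to $\w_k$-equivalence \cite[\S 10.3]{MY}. A.~Casejuane and Meilhan stated this as a conjecture \cite[Conj.~3.3]{CM} and proved it for $k\le 3$; they also treated the case $k=4$ with two components, subject to a conjectural relation.

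\medskip

In this paper we prove the conjecture in full. We attach to a welded string link $L$ a \emph{torsion} $\tau(L)$, which is a series in cyclic words, and which reduces for long knots to the logarithm of the normalized Alexander polynomial.

\begin{thm}[Thm.~\ref{thm:main}]\label{thm1}
Let $n,k\ge 1$. For two $n$-component welded string links, these three conditions are equivalent:
\begin{enumerate}
\item[$\circ$] they are $\w_k$-equivalent,
\item[$\circ$] they agree on all finite type invariants of degree $<k$,
\item[$\circ$] their Milnor invariants of length $\le k$ coincide, and their torsions coincide in degrees $<k$.
\end{enumerate}
\end{thm}

\noindent B.~Colombari \cite{Col} showed that Milnor invariants alone give the classification up to $\w_k$-equivalence \emph{and concordance}. The torsion thus accounts for everything that is lost under concordance. Its definition is modelled on the non-commutative Reidemeister--Turaev torsion of homology cylinders of Y.~Nozaki, M.~Sato and M.~Suzuki \cite{NSS}; an abelian torsion for classical string links appears in \cite{KLW}. The main diagrammatic step is a Rotation Lemma (Lemma \ref{lem:rotation}), which supplies in all degrees the relations among w-trees that are needed.

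The proof also gives a complete list of finite type invariants. Let $\ell_d(n)$ be the rank of the degree $d$ part of the free Lie ring on $n$ generators, and let $c_d(n)$ be the number of cyclic words of length $d$ in $n$ letters. We define explicit \emph{basic string links} $B_1,B_2,\ldots$, whose number in degree $d$ is
\begin{equation}\label{eq:rank}
r_1=n(n-1),\qquad r_d=n\,\ell_d(n)+c_d(n)\quad (d\ge 2).
\end{equation}

\begin{thm}[Thms.~\ref{thm:normal} and \ref{thm:allfti}]\label{thm2}
Up to $\w_k$-equivalence, welded string links form a torsion-free nilpotent group, and each element $L$ is uniquely an ordered product $\prod_j B_j^{\kappa_j(L)}$ over the basic string links of degree $<k$. Every invariant of degree $<k$ with values in an abelian group $A$ is, in a unique way, a combination with coefficients in $A$ of the invariants
$$\prod_j\binom{\kappa_j}{m_j},\qquad \sum_j m_j\deg B_j<k,$$
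and every such combination has degree $<k$.
\end{thm}

\noindent The two summands in (\ref{eq:rank}) count trees and wheels. Over $\Q$, and at the level of arrow diagrams, this decomposition is due to D.~Bar-Natan and Z.~Dancso \cite{WKO2}. What is added here is that it holds over $\Z$, and for the $\w_k$-equivalence itself.

\medskip

We then turn to welded links. The literal analogue of Theorem \ref{thm1} is false for them, but the following holds.

\begin{thm}[Thm.~\ref{thm:links} and Prop.~\ref{prop:nobound}]\label{thm3}
Two welded links are $\w_k$-equivalent for all $k$ if and only if they agree on all finite type invariants. On the other hand, for every $N$ there are two $3$-component welded links which agree on all invariants of degree $<N$ and are not $\w_3$-equivalent.
\end{thm}

\noindent The first assertion is analogous to G.~Massuyeau's weak form of the Goussarov--Habiro conjecture for homology cylinders \cite{Mas}. As links do not form a group, we describe them by double cosets, following an idea of N.~Habegger and X.-S.~Lin \cite{HL}; see also \cite{HM}. Finally, the triviality theorem of \cite{MY} for welded knots is the case $n=1$ of the next statement.

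\begin{thm}[Thm.~\ref{thm:unlink} and Cor.~\ref{cor:unlink}]\label{thm4}
A welded link is $\w_k$-equivalent to the unlink if and only if its Milnor invariants of length $\le k$ vanish. It agrees with the unlink on all finite type invariants if and only if all its Milnor invariants vanish.
\end{thm}

\noindent The first assertion removes concordance from the statement of \cite[Cor.~3]{Col}, and its proof is close in spirit to the sorting argument used there. A parallel result for self $\w_k$-equivalence is given in \cite{AMYk}.

\medskip

Here is a plan of the paper. Section \ref{sec:review} rewrites the part of Arrow calculus that we need in terms of words in a free group. Section \ref{sec:inv} defines the invariants and evaluates them on trees and wheels. Section \ref{sec:calculus} contains the Separation and Rotation Lemmas. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec:sl}, and Theorems \ref{thm3} and \ref{thm4} in Section \ref{sec:links}. In Section \ref{sec:end} we apply the results to ribbon tubes, and we show that the torsion cannot be replaced by Alexander polynomials of long knots.

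\section{A short review of welded objects and Arrow calculus}\label{sec:review}

\begin{convention}
We set $[a,b]=a^{-1}b^{-1}ab$. For a group $G$, we write $\Gamma_dG$ for the lower central series, with $\Gamma_1G=G$, and $J(G)$ for the augmentation ideal of $\Z G$. If $F$ is free on $x_1,x_2,\ldots$, we identify $\Gamma_dF/\Gamma_{d+1}F$ with the degree $d$ part $\Lie_d(X_1,X_2,\ldots)$ of the free Lie ring. This is a free abelian group, which embeds in the free associative ring, and the Magnus expansion $x_i\mapsto 1+X_i$ sends $c\in\Gamma_dF$ to $1+(\textrm{class of }c)+(\textrm{higher terms})$; see \cite[Ch.~5]{MKS}.
\end{convention}

\subsection{Gauss diagrams and finite type invariants}

A \emph{Gauss diagram} is a finite set of signed arrows with endpoints on $n$ ordered, oriented intervals or circles. An arrow stands for a classical crossing, and its head lies on the under-strand. Welded string links (for intervals) and welded links (for circles) are Gauss diagrams up to the \emph{welded moves}: exchanging two adjacent tails; deleting an arrow whose endpoints are adjacent; deleting two arrows of opposite signs with adjacent heads and adjacent tails; and the Reidemeister III move. We use the last one only through the following standard consequence, which comes from the Inverse and Slide moves of \cite[\S 4.3]{MY}; see also \cite[\S 1.1]{AMYg}.
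\begin{itemize}
\item[(X)] Let $\alpha\ne\beta$ be arrows, with $\beta$ of sign $\delta$, such that the tail of $\alpha$ immediately follows the head of $\beta$. This tail can be moved to just before that head, provided that we add two arrows with tails next to the tail of $\beta$: one of sign $-\delta$ with its head just before the head of $\alpha$, and one of sign $\delta$ with its head just after it.
\end{itemize}
We denote by $\wL(n)$ the set of $n$-component welded links, and by $\SL(n)$ the monoid of $n$-component welded string links, with unit $\1$. In a product $LL'$, the factor $L$ is at the bottom.

In $\Z\SL(n)$ or $\Z\wL(n)$, let $\F_k$ be the subgroup generated by the sums
$$\sum_{S'\subset S}(-1)^{|S'|}(D\setminus S'),$$
where $S$ is a set of $k$ arrows of a Gauss diagram $D$. An invariant with values in an abelian group has \emph{degree $<k$} if its linear extension kills $\F_k$; it is of \emph{finite type} if this holds for some $k$. We have $\F_{k+1}\subset\F_k$ and, for string links, $\F_p\F_q\subset\F_{p+q}$.

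\begin{remark}\label{rem:poly}
Let $S$ be the set of all arrows of $D$. For $\varepsilon\in\{0,1\}^S$, let $D_\varepsilon$ be obtained by deleting the arrows $c$ with $\varepsilon_c=0$. A rational invariant $v$ has degree $\le d$ if and only if, for every $D$, the function $\varepsilon\mapsto v(D_\varepsilon)$ is given by a polynomial of degree $\le d$. Indeed, the coefficients of degree $m$ of the multilinear polynomial giving this function are values of $v$ on $\F_m$; conversely, the values of $v$ on the generators of $\F_{d+1}$ are $(d+1)$-fold differences of such functions. In particular, a product of rational invariants of degrees $\le p$ and $\le q$ has degree $\le p+q$.
\end{remark}

\subsection{Word presentations}

The following language is a variant of the algebraic formalism of \cite[\S 6.1]{MY}. It is also the linear or cyclic case of the w-graphs of B.~Audoux, Meilhan and Yasuhara \cite{AMYg}, where the moves below appear.

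\begin{definition}
A \emph{word presentation} $P$ consists of $n$ oriented intervals or circles, divided into \emph{arcs} by finitely many interior points called \emph{nodes}, together with a \emph{label} $w_e\in F(P)$ for each node $e$. Here $F(P)$ is the free group on the set of arcs. We write $e^-$ and $e^+$ for the arcs before and after $e$, and we set
$$r_e=e^+\,(w_e^{-1}e^-w_e)^{-1}.$$
\end{definition}

To get a Gauss diagram from $P$, write each label as a word $a_1^{\delta_1}\cdots a_s^{\delta_s}$ with $\delta_l=\pm1$, and replace the node by the consecutive heads of $s$ arrows, the $l$th one having sign $\delta_l$ and its tail on the arc $a_l$. By the welded moves, the resulting welded object $L(P)$ depends neither on the order of the tails along an arc nor on the words chosen. Every Gauss diagram arises in this way, with one node for each head.

\begin{lemma}\label{lem:moves}
The following moves, and their inverses, do not change $L(P)$.
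\begin{enumerate}
\item[(M1)] Erase a node $e$ with label $1$, and identify $e^-$ with $e^+$ in all labels.
\item[(M2)] If $e\ne f$ and the arc $e^+=f^-$ occurs in no label, merge $e$ and $f$ into one node with label $w_ew_f$.
\item[(M3)] Replace a label $w_f$ by an element congruent to it modulo the normal closure of $\{r_e\mid e\ne f\}$.
\item[(M4)] Replace $w_e$ by $(e^-)^{\pm1}w_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Moves (M1) and (M2) do not change the Gauss diagram, up to exchanges of tails, and (M4) adds an arrow with adjacent endpoints. For (M3), it is enough to replace one occurrence of $e^+$ by $w_e^{-1}e^-w_e$ in a possibly unreduced word for $w_f$, where $e\neq f$. Let $\alpha$ be the arrow given by this occurrence. Bring its tail to the beginning of $e^+$, and move it backwards across the heads at $e$, one at a time, by (X). The new heads all lie next to the head of $\alpha$, hence at $f$ and not at $e$. They spell $w_e^{-1}$ before that head and $w_e$ after it, and the tail of $\alpha$ ends up on $e^-$.
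\end{proof}

\subsection{$\w_k$-equivalence}

In this language, \emph{surgery along a $\w_l$-tree} replaces the label $1$ of a node by an iterated commutator of weight $l$ in the arcs, where inverses may be taken at any stage; see \cite[\S\S 5.1 and 6.1]{MY}. The node is the head of the tree, the letters are its tails, and the inverses are its twists. The \emph{$\w_k$-equivalence}, written $\weq{k}$, is generated by welded moves and surgeries along $\w_l$-trees with $l\ge k$. It is compatible with products, and we write $\SL(n)_k$ for the quotient monoid.

\begin{lemma}\label{lem:wk}
The $\w_k$-equivalence is generated by welded moves and by replacing a label by an element congruent to it modulo $\Gamma_kF(P)$.
\end{lemma}

\begin{proof}
A surgery is such a replacement. Conversely, $\Gamma_kF(P)$ is generated by the iterated commutators $c$ of weight $\ge k$ in the arcs and their inverses. To pass from $w_e$ to $w_ec$, split off a node with label $1$ by (M2), give it the label $c$ by a surgery, and merge it back.
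\end{proof}

In particular $\SL(n)_1$ is trivial. The second half of the next lemma is \cite[Prop.~7.5]{MY}.

\begin{lemma}\label{lem:filtration}
Fix $P$ and a node $e$. Let $\theta$ be the linear map on $\Z F(P)$ which sends $w\in F(P)$ to the welded object obtained by giving $e$ the label $w$. Then $\theta\big(J(F(P))^k\big)\subset\F_k$. Consequently, $L\weq{k}L'$ implies $L-L'\in\F_k$.
\end{lemma}

\begin{proof}
The group $J(F(P))^k$ is spanned by the elements $g(a_1-1)\cdots(a_k-1)$, where $g\in F(P)$ and the $a_l$ are arcs. Up to sign, $\theta$ sends these to generators of $\F_k$. If $c\in\Gamma_kF(P)$, then $wc-w\in J(F(P))^k$, and Lemma \ref{lem:wk} gives the last assertion.
\end{proof}

\section{Invariants of welded string links}\label{sec:inv}

\subsection{The group and Milnor invariants}\label{sec:group}

The \emph{group} of $L=L(P)$ is
$$G=G(L)=\langle\, \textrm{arcs of }P\mid r_e\ (e\textrm{ a node of }P)\,\rangle.$$
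Suppose that $L$ is a string link. Its $i$th \emph{meridian} $x_i$ is the first arc of the $i$th component. Its $i$th \emph{longitude} is $\lambda_i=x_i^{-s_i}u_i$, where $u_i$ is the ordered product of the labels on this component, and $s_i$ is the exponent sum in $u_i$ of the arcs of this component. It is standard that $(G;x_i,\lambda_i)$ is, up to isomorphism, an invariant of $L$. For a link, one takes for $x_i$ any arc of the $i$th circle, and each pair $(x_i,\lambda_i)$ is defined up to conjugation. See for instance \cite[\S 1.2]{Col}.

Let $R=\Q\langle\langle X_1,\ldots,X_n\rangle\rangle$, and let $I$ be the ideal of series with no constant term.

\begin{lemma}\label{lem:rho}
For a string link, there is a unique homomorphism $\rho\colon G\to 1+I$ such that $\rho(x_i)=1+X_i$ for all $i$.
\end{lemma}

\begin{proof}
For an arc $a$ of the $i$th component, let $u_a$ be the product of the labels which precede $a$. The relations of $G$ are equivalent to the relations $a=u_a^{-1}x_iu_a$. So we look for the fixed points of the self-map $\Phi$ of $\mathrm{Hom}(F(P),1+I)$ defined by
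\begin{equation}\label{eq:Phi}
(\Phi\varphi)(a)=1+\varphi(u_a)^{-1}X_i\,\varphi(u_a).
\end{equation}
If $\varphi\equiv\varphi'$ modulo $I^d$, then $\Phi\varphi\equiv\Phi\varphi'$ modulo $I^{d+1}$. Hence $\Phi$ has a unique fixed point, which is the limit of the iterates of any $\varphi$.
\end{proof}

The welded \emph{Milnor invariant} $\mu_{j_1\cdots j_di}(L)$, of \emph{length} $d+1$, is the coefficient of $X_{j_1}\cdots X_{j_d}$ in $\rho(\lambda_i)$; compare \cite{ABMW} and \cite[\S 6.3]{MY}.

\subsection{The torsion}

A \emph{cyclic word} is a nonempty monomial in the $X_i$, taken up to cyclic permutation. Let $C$ be the space of formal series of cyclic words with rational coefficients, and let $|\cdot|\colon I\to C$ be the projection. For a square matrix $M$ over $R$ with invertible constant term $M_0$, set as in \cite{NSS}
$$\ldet M=\big|\tr\log(M_0^{-1}M)\big|\in C.$$
On a block triangular matrix, $\ldet$ is the sum of its values on the diagonal blocks. Moreover
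\begin{equation}\label{eq:ldet}
\ldet(MM')=\ldet M+\ldet M'.
\end{equation}
To see this, let $E$ be the operator which multiplies terms of degree $d$ by $d$. It is a derivation of $R$ and it is injective on $C$. The cyclic symmetry of $|\tr(\cdot)|$ gives $E(\ldet M)=|\tr(M^{-1}E(M))|$, and this expression is additive in $M$.

Let $P$ be a word presentation of a string link. Using Fox derivatives, define a square matrix $M(P)$ over $\Z G$, indexed by the nodes, by
\begin{equation}\label{eq:M}
M(P)_{ef}=\frac{\partial r_e}{\partial f^+}=\delta_{ef}-w_e^{-1}\frac{\partial e^-}{\partial f^+}-w_e^{-1}(e^--1)\frac{\partial w_e}{\partial f^+}.
\end{equation}
Its augmentation $M_0$ is unitriangular when the nodes are ordered along the components, and it does not depend on the labels.

\begin{definition}
The \emph{torsion} of $L=L(P)$ is
$$\tau(L)=\ldet\rho(M(P))-\sum_{i=1}^n t_i\,|\log(1+X_i)|,$$
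where $t_i$ is the coefficient of $|X_i|$ in $\ldet\rho(M(P))$. It has no term of degree $1$. We write $\tau_\omega(L)$ for the coefficient of a cyclic word $\omega$.
\end{definition}

For $n=1$, the series $\exp\tau(L)$ is the normalized Alexander polynomial, evaluated at $1+X_1$.

\begin{proposition}\label{prop:invariance}
The series $\tau(L)$ depends only on the isomorphism class of $(G;x_1,\ldots,x_n)$. In particular, it is an invariant of welded string links.
\end{proposition}

We use two classical facts about a finitely generated torsion-free nilpotent group $N$. First, $\bigcap_rJ(N)^r=0$, by S.~Jennings \cite{Jen}. Second, the Whitehead group of $N$ vanishes, by F.~Farrell and W.-C.~Hsiang \cite{FH}; that is, $K_1(\Z N)$ is generated by the units $\pm g$ with $g\in N$.

\begin{proof}
The homomorphism $\rho$ is determined by $(G;x_i)$. Fix $m\ge2$; we work modulo terms of degree $\ge m$. Let $N$ be the image of $G$ in the group of units of $R/I^m$. It is finitely generated, torsion-free and nilpotent. Set $\Lambda=\Z N$. We apply $\ldet$ to matrices over $\Lambda$ through the ring homomorphism $\Lambda\to R/I^m$.

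The full Fox Jacobian of a presentation of $G$ presents the left $\Z G$-module $J(G)$, on the generators $a-1$; see \cite[\S II.5]{Brown}. The matrix $M(P)$ is obtained from it by deleting the columns of the $x_i$. Let $\partial\colon C_1\to C_0$ be right multiplication by $M(P)$ on row vectors over $\Lambda$. Its cokernel is therefore
$$\Lambda\otimes_{\Z G}\Big(J(G)\Big/\sum_i\Z G\,(x_i-1)\Big),$$
which depends only on $(G;x_i)$. Moreover $\partial$ is injective. Indeed, if $vM(P)=0$, then $v=v(1-M(P)M_0^{-1})^r$ for all $r$, so the entries of $v$ lie in $\bigcap_rJ(N)^r=0$.

Let $P'$ be another word presentation with an isomorphic system $(G;x_i)$, and let $\partial'\colon C_1'\to C_0'$ be the associated map. We have two free resolutions of one module. Hence there is a chain map $(f_1,f_0)$ from the first to the second whose cone
$$0\longrightarrow C_1\xrightarrow{(\partial,\,-f_1)}C_0\oplus C_1'\xrightarrow{f_0+\partial'}C_0'\longrightarrow0$$
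is exact. Choose a section $(\sigma_0,\sigma_1)$ of the last map, and set
$$U(a,b)=(\partial a+\sigma_0b,\,-f_1a+\sigma_1b),\qquad V(c,c')=(c,\,f_0c+\partial'c').$$
Then $U\colon C_1\oplus C'_0\to C_0\oplus C_1'$ is an isomorphism, and $VU(a,b)=(\partial a+\sigma_0b,\,b)$. Both $V$ and $VU$ are block triangular, so (\ref{eq:ldet}) gives
$$\ldet M(P)=\ldet M(P')+\ldet U.$$

On invertible matrices over $\Lambda$, the map $\ldet$ factors through $K_1(\Lambda)$. Since $\ldet(-1)=0$, and $G$ is generated by conjugates of the $x_i$, the Farrell--Hsiang theorem shows that $\ldet U$ is a linear combination of the $|\log(1+X_i)|$. Such a term is removed by the normalization in the definition of $\tau$. As $m$ is arbitrary, the result follows.
\end{proof}

\subsection{Finite type properties}

\begin{notation}
For $d\ge1$, let $\V_d$ be the family consisting of the Milnor invariants of length $d+1$ and, if $d\ge2$, of the invariants $\tau_\omega$ with $\omega$ of length $d$. They all vanish on $\1$.
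\end{notation}

\begin{lemma}\label{lem:fti}
The invariants in $\V_d$ have degree $\le d$.
\end{lemma}

\noindent For Milnor invariants this is known \cite{Cas}. The following argument covers both families.

\begin{proof}
We use Remark \ref{rem:poly}. Present $D_\varepsilon$ with one node for each arrow $c$ of $D$, labelled $a_c^{\pm\varepsilon_c}$, where $a_c$ is the arc carrying the tail of $c$ and $\pm$ is its sign. The nodes and arcs do not depend on $\varepsilon$.

For $s=0,1$, let $\Pol_s$ be the space of functions $\{0,1\}^S\to R$ whose degree $d$ part is a polynomial of degree $\le d-s$ in $\varepsilon$, for every $d$ (hence zero if $d<s$). Then $\Pol_0$ is a ring, $\Pol_1$ is an ideal in it, both are $I$-adically closed, and $\varepsilon_c\Pol_1\subset\Pol_0$. If $g\in1+\Pol_1$, then $g^{-1}\in1+\Pol_1$, and
$$g^{\pm\varepsilon_c}=1+\varepsilon_c(g^{\pm1}-1)\in\Pol_0.$$
Thus, if $\varphi(a)\in1+\Pol_1$ for all arcs $a$, then $\varphi(u_a)^{\pm1}\in\Pol_0$, and $(\Phi\varphi)(a)\in1+\Pol_1$ by (\ref{eq:Phi}). Iterating $\Phi$ from the trivial homomorphism, we get $\rho(a)\in1+\Pol_1$ for all arcs. Hence $\rho(w_e)^{\pm1}\in\Pol_0$ for all nodes.

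The exponent $s_i$ is linear in $\varepsilon$, so $(1+X_i)^{-s_i}\in\Pol_0$. Therefore $\rho(\lambda_i)\in\Pol_0$, which settles the case of Milnor invariants.

In (\ref{eq:M}), if $e$ is the node of the arrow $c$, then $\partial w_e/\partial f^+$ is $0$, $\varepsilon_c$ or $-\varepsilon_ca_c^{-1}$, while $\rho(e^-)-1\in\Pol_1$. So the entries of $\rho(M(P))$ lie in $\Pol_0$. Since $M_0$ does not depend on $\varepsilon$, the same holds for $\log(M_0^{-1}\rho(M(P)))$. In particular each $t_i$ has degree $\le1$ in $\varepsilon$, and the degree $d$ part of $\tau$ has degree $\le d$ in $\varepsilon$.
\end{proof}

\subsection{Trees and wheels}

Let $w$ be an element of the free group on $x_1,\ldots,x_n,y$. We denote by $S_i(w)$ the string link presented by a single node, which lies on the $i$th component and has label $w$. Here $x_j$ is the first arc of the $j$th component, and $y$ is the arc after the node.

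\begin{notation}
For a sequence of letters $A=a_1\cdots a_s$ and a group element $v$, set
$$A*v=[a_1,[a_2,\ldots,[a_s,v]\ldots]],$$
with $A*v=v$ if $A$ is empty.
\end{notation}

\begin{definition}\label{def:basic}
The \emph{basic string links of degree $1$} are the $S_i(x_j)$ with $j\ne i$. For $d\ge2$, the \emph{basic string links of degree $d$} are of two kinds:
\begin{itemize}
\item[$\circ$] the \emph{trees} $S_i(c)$, where $1\le i\le n$ and $c$ runs over a fixed family of commutators in $x_1,\ldots,x_n$ representing a basis of $\Lie_d(X_1,\ldots,X_n)$;
\item[$\circ$] the \emph{wheels} $S_i\big((x_{j_1}\cdots x_{j_{d-1}})*(x_i^{-1}y)\big)$, one for each cyclic word $\omega$ of length $d$, where $X_iX_{j_1}\cdots X_{j_{d-1}}$ is a fixed representative of $\omega$.
\end{itemize}
\end{definition}

There are $r_d$ basic string links of degree $d$, and they are $\w_d$-equivalent to $\1$.

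\begin{lemma}\label{lem:values}
The vectors $\big(v(B)\big)_{v\in\V_d}$, where $B$ runs over the basic string links of degree $d$, are linearly independent.
\end{lemma}

\begin{proof}
For $S_i(w)$, the matrix (\ref{eq:M}) has the single entry $1-w^{-1}(x_i-1)\,\partial w/\partial y$.

Let $S_i(c)$ be a tree, or a basic string link of degree $1$. As $y$ does not occur in $c$, we have $\tau=0$. We also have $\lambda_i=c$, and the other longitudes are trivial. So the Milnor invariants of length $d+1$ are the coefficients of the class of $c$, placed at the index $i$. These vectors are independent.

Now let $S_i(w)$ be the wheel of $\omega$, and put $z=x_i^{-1}y$. The word $w$ becomes trivial when $y=x_i$. Thus $\rho(y)=1+X_i$ by uniqueness in Lemma \ref{lem:rho}, so $\rho(z)=\rho(w)=1$, and all Milnor invariants vanish. If $\rho(v)=1$, then
$$\rho\Big(\frac{\partial[x_j,v]}{\partial y}\Big)=\big(1-(1+X_j)^{-1}\big)\,\rho\Big(\frac{\partial v}{\partial y}\Big).$$
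Since $\partial z/\partial y=x_i^{-1}$, the matrix entry is mapped to $1-X_iX_{j_1}\cdots X_{j_{d-1}}$ modulo $I^{d+1}$. Hence $\tau=-\omega$ up to terms of degree $>d$, and the lemma follows.
\end{proof}

\section{Calculus up to higher order terms}\label{sec:calculus}

In this section we fix $d\ge1$, and we write $\langle L\rangle$ for the class of $L$ in $\SL(n)_{d+1}$.

\subsection{Separating a node}

The first lemma is a version of \cite[Lem.~7.15]{MY} which keeps track of the factor that is split off.

\begin{lemma}[Separation]\label{lem:separation}
Let $P$ present a string link, and let $e$ be a node on the $i$th component with $w_e\in\Gamma_dF(P)$. Let $P_0$ be obtained by replacing $w_e$ by $1$. Let $\pi$ be the homomorphism which sends the arcs after $e$ on the $i$th component to $y$, and every other arc of the $j$th component to $x_j$ $(1\le j\le n)$. Then
$$L(P)\weq{d+1}L(P_0)\cdot S_i(\pi(w_e)).$$
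\end{lemma}

\begin{proof}
Two operations preserve $\langle L(P)\rangle$.

(a) \emph{Replacing $w_e$ by any $w'\in\Gamma_dF(P)$ with $\pi(w')=\pi(w_e)$.} Pick one arc in each fibre of $\pi$ on the set of arcs, which defines a section $\sigma$ of $\pi$. Modulo the relators $r_f$ with $f\ne e$, each arc $a$ is congruent to a conjugate $\phi(a)$ of $\sigma\pi(a)$. This defines an endomorphism $\phi$ of $F(P)$, and (M3) allows us to replace $w_e$ by $\phi(w_e)$. The maps $\phi$ and $\sigma\pi$ agree on the abelianization, hence on $\Gamma_d/\Gamma_{d+1}$. By Lemma \ref{lem:wk} we may thus replace $w_e$ by $\sigma\pi(w_e)$. The same applies to $w'$.

(b) \emph{Replacing an occurrence of $e^+$ by $e^-$ in a label $w_f$ with $f\ne e$.} By (M3) we may replace it by $e^-[e^-,w_e]$, and $[e^-,w_e]\in\Gamma_{d+1}F(P)$.

Suppose that $e$ is followed by a node $f$. Replace $e^+$ by $f^+$ in $w_e$, using (a), and by $e^-$ in all other labels, using (b). We can now merge $e$ and $f$ by (M2). Since $w_ew_f\equiv w_fw_e$ modulo $\Gamma_{d+1}$, we can then split them again in the opposite order. This changes neither $\pi(w_e)$ nor the presentation obtained from $P_0$ by erasing $e$.

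So we may assume that $e$ is the last node of its component. By (b), we may assume that $e^+$ occurs in no other label. By (a), we may assume that $w_e$ involves only $e^-$, $e^+$ and the last arcs of the other components. This is a presentation of the required product.
\end{proof}

\begin{corollary}\label{cor:H}
The classes $\langle S_i(w)\rangle$ with $w\in\Gamma_dF(x_1,\ldots,x_n,y)$ are central and invertible in $\SL(n)_{d+1}$. Let $H_d$ be the abelian group that they generate, for $1\le i\le n$.
\begin{enumerate}
\item The map $w\mapsto\langle S_i(w)\rangle$ induces a homomorphism $\Lie_d(X_1,\ldots,X_n,Y)\to H_d$.
\item We have $L\weq{d}L'$ if and only if $\langle L'\rangle\in\langle L\rangle H_d$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:wk}, $\langle S_i(w)\rangle$ depends only on $w$ modulo $\Gamma_{d+1}$. Split the node of $S_i(ww')$ into two nodes labelled $w$ and $w'$, and apply the Separation Lemma to the second one. This gives $\langle S_i(ww')\rangle=\langle S_i(w)\rangle\langle S_i(w')\rangle$, whence invertibility and (1). The same lemma, applied to the node of the first factor of $S_i(w)L$, gives centrality. In (2), the `only if' part follows from the Separation Lemma applied to each surgery, and the `if' part from $S_i(w)\weq{d}\1$.
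\end{proof}

\subsection{Rotating a wheel}

Let $d\ge2$. For a sequence $A$ of $d-1$ letters from $\{x_1,\ldots,x_n,y\}$, set
$$W_i(A)=\big\langle S_i\big(A*(x_i^{-1}y)\big)\big\rangle\in H_d.$$
Given $i$, we write $\overline A$ for the sequence obtained from $A$ by replacing $y$ by $x_i$.

\begin{lemma}[Rotation]\label{lem:rotation}
Let $A=UaV$, where $a$ is a letter other than $x_i$. Define $j$ by $\overline a=x_j$. Then
$$W_i(UaV)=W_j(\overline V\,x_i\,\overline U).$$
\end{lemma}

\begin{proof}
We simplify one string link in two ways. Start with a single node $e$ on the $i$th component, with $e^-=x_i$ and $e^+=y$. Since $a\ne x_i$, the arc $a$ is the last arc of the $j$th component. Add a second node $f$ on this component, with $f^-=a$ and with $f^+$ a new arc $b$. Put $z_e=x_i^{-1}y$ and $z_f=a^{-1}b$, and choose the labels
$$w_e=U*z_f,\qquad w_f=V*z_e.$$
Let $L$ be the resulting string link. Whatever the labels are, the relations at $e$ and $f$ read
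$$z_e=[x_i,w_e],\qquad z_f=[a,w_f].$$

Using (M3) and the relation at $f$, replace $w_e$ by
$$w_e'=U*[a,V*z_e]=(UaV)*z_e\in\Gamma_d.$$
Using (M3) and the new relation at $e$, replace $w_f$ by $V*[x_i,w'_e]$. This label lies in $\Gamma_{d+1}$, so up to $\w_{d+1}$-equivalence we may replace it by $1$ and erase $f$. Hence $\langle L\rangle=W_i(UaV)$.

Now return to the original labels and proceed in the other order. Replace $w_f$ by
$$w_f'=V*[x_i,U*z_f]=(Vx_iU)*z_f\in\Gamma_d,$$
and then $w_e$ by $U*[a,w_f']\in\Gamma_{d+1}$. Replace this label by $1$ and erase $e$, which identifies $y$ with $x_i$. Only the node $f$ remains. It lies between the arcs $x_j$ and $b$, and its label is $(\overline Vx_i\overline U)*(x_j^{-1}b)$. Hence $\langle L\rangle=W_j(\overline Vx_i\overline U)$.
\end{proof}

\begin{remark}
For $n=1$, this lemma plays the role of the key relation in \cite[\S 8.2]{MY}, which is likewise obtained by simplifying a pair of w-trees in two ways.
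\end{remark}

\begin{corollary}\label{cor:cyclic}
The element $W_i(A)$ depends only on the class of the sequence $x_i\overline A$ up to cyclic permutation.
\end{corollary}

\begin{proof}
If $y$ occurs in $A$, the Rotation Lemma with $a=y$ replaces $A$ by a sequence without $y$, and it preserves the cyclic class. So we consider only sequences $A$ without $y$, and we view $W_i(A)$ as a function of the sequence $x_iA$. By the Rotation Lemma, this function takes the same value on $x_iUx_jV$ and $x_jVx_iU$ whenever $j\ne i$. Thus two representatives of a cyclic class give the same value if they begin with different letters. If they begin with the same letter, we compare both to a representative which begins with another letter. If there is no such representative, the class is that of $x_i\cdots x_i$, and it has only one representative.
\end{proof}

\section{Finite type invariants of welded string links}\label{sec:sl}

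\subsection{$\w_k$-equivalence for welded string links}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n,k\ge1$ and $L,L'\in\SL(n)$. These conditions are equivalent:
\begin{enumerate}
\item $L\weq{k}L'$;
\item $v(L)=v(L')$ for every invariant $v$ of degree $<k$, with values in any abelian group;
\item $L$ and $L'$ have the same Milnor invariants of length $\le k$, and $\tau_\omega(L)=\tau_\omega(L')$ for every cyclic word $\omega$ of length $<k$.
\end{enumerate}
\end{theorem}

It comes with a normal form. List the basic string links as $B_1,B_2,\ldots$, so that their degrees $d_1,d_2,\ldots$ are nondecreasing.

\begin{theorem}\label{thm:normal}
The monoid $\SL(n)_k$ is a torsion-free nilpotent group, of Hirsch length $r_1+\cdots+r_{k-1}$. For each $L\in \SL(n)$ there are unique integers $\kappa_j(L)$ such that
$$L=\prod_{d_j<k}B_j^{\kappa_j(L)}\quad\textrm{in }\SL(n)_k,$$
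the product being taken in increasing order of $j$. These integers do not depend on $k$.
\end{theorem}

\noindent That $\SL(n)_k$ is a finitely generated group was shown in \cite{CM}. Both theorems rest on the computation of the groups $H_d$.

\begin{lemma}\label{lem:key}
For $d\ge1$, the group $H_d$ is free abelian on the basic string links of degree $d$. Each $v\in\V_d$ satisfies $v(Lh)=v(L)+v(h)$ for $L\in\SL(n)_{d+1}$ and $h\in H_d$, and an element of $H_d$ on which all of $\V_d$ vanishes is trivial.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:normal}, assuming Lemma \ref{lem:key}]
The implications (1)$\Rightarrow$(2) and (2)$\Rightarrow$(3) are Lemmas \ref{lem:filtration} and \ref{lem:fti}. Assume (3). We have $L\weq{1}L'$. Suppose that $L\weq{d}L'$ for some $d<k$. By Corollary \ref{cor:H}, we have $L'=Lh$ in $\SL(n)_{d+1}$ for some $h\in H_d$. Then $v(h)=v(L')-v(L)=0$ for all $v\in\V_d$, so $h$ is trivial and $L\weq{d+1}L'$. This proves (1) by induction.

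For Theorem \ref{thm:normal}, suppose that $\SL(n)_d$ is a group, which holds for $d=1$. Given $L$, there is $L'$ with $LL'\weq{d}\1$. The class of $LL'$ in $\SL(n)_{d+1}$ lies in $H_d$, so it is invertible. Hence every element of $\SL(n)_{d+1}$ has a right inverse, and this monoid is a group. By Corollary \ref{cor:H} we get central extensions
$$1\longrightarrow H_d\longrightarrow\SL(n)_{d+1}\longrightarrow\SL(n)_d\longrightarrow1.$$
All assertions now follow by induction from the first part of Lemma \ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We first show that the basic string links of degree $d$ generate $H_d$, using Corollary \ref{cor:H}(1). For $d=1$, it suffices to note that $S_i(x_i)$ and $S_i(y)$ are trivial, each being given by one arrow with adjacent endpoints.

Let $d\ge2$ and fix $i$. The retraction $Y\mapsto X_i$ splits the free Lie ring on $X_1,\ldots,X_n,Y$ as the direct sum of the free Lie ring on $X_1,\ldots,X_n$ and the ideal generated by $Y-X_i$. In degree $d$, the image of the first summand in $H_d$ is generated by trees. The second summand is spanned over $\Z$ by the brackets
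$$[Z_1,[Z_2,\ldots,[Z_{d-1},Y-X_i]\ldots]],\qquad Z_l\in\{X_1,\ldots,X_n,Y\}.$$
Their images are the elements $W_i(A)$. By Corollary \ref{cor:cyclic}, each of these is the class of one of the wheels of Definition \ref{def:basic}. This proves generation.

Let $v\in\V_d$. It is defined on $\SL(n)_{d+1}$, by Lemmas \ref{lem:filtration} and \ref{lem:fti}. If $L,h$ are string links with $h\weq{d}\1$, then
$$(L-\1)(h-\1)\in\F_1\F_d\subset\F_{d+1},$$
so $v(Lh)=v(L)+v(h)$. Thus $\V_d$ defines a homomorphism $H_d\to\Q^{\V_d}$. By Lemma \ref{lem:values}, it sends our generators to linearly independent vectors. Hence the generators form a basis, and the homomorphism is injective.
\end{proof}

\subsection{All finite type invariants}

For a finitely supported sequence $m=(m_j)$ of nonnegative integers, set
$$\|m\|=\sum_jm_jd_j,\qquad\beta_m(L)=\prod_j\binom{\kappa_j(L)}{m_j}\in\Z,\qquad\Delta_m=\prod_j(B_j-\1)^{m_j},$$
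where the last product is taken in $\Z\SL(n)$, in increasing order of $j$. These products are modelled on Jennings' basis for the group algebra of a nilpotent group \cite{Jen}.

\begin{theorem}\label{thm:allfti}
The group $\Z\SL(n)/\F_k$ is free abelian with basis $\{\Delta_m\}_{\|m\|<k}$, and $\{\beta_m\}_{\|m\|<k}$ is the dual basis. Hence, for any abelian group $A$, the $A$-valued invariants of degree $<k$ are exactly the sums $\sum_{\|m\|<k}\beta_m\,a_m$ with $a_m\in A$, and the $a_m$ are unique.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:filtration}, the group $\SL(n)_k$ maps to the units of the ring $\Z\SL(n)/\F_k$, and $B_j-\1\in\F_{d_j}$. So $\Delta_m\in\F_{\|m\|}$. Expanding each factor of the normal form by the binomial formula, which is valid for negative exponents since $B_j-\1$ is nilpotent in this ring, we get
\begin{equation}\label{eq:expansion}
L\equiv\sum_{\|m\|<k}\beta_m(L)\,\Delta_m\pmod{\F_k}.
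\end{equation}

\begin{claim}\label{claim:kappa}
The invariant $\kappa_j$ has degree $\le d_j$, and it is a rational polynomial in the invariants of $\V_1\cup\cdots\cup\V_{d_j}$.
\end{claim}

We argue by induction on $d=d_j$. By Lemma \ref{lem:values}, some rational linear combination $v$ of $\V_d$ satisfies $v(B_l)=\delta_{jl}$ for all $l$ with $d_l=d$. Apply $v$ to (\ref{eq:expansion}) with $k=d+1$. If $\|m\|\le d$ and $m_l\ne0$ for some $l$ with $d_l=d$, then $\Delta_m=B_l-\1$. Hence
$$\kappa_j=v-\sum_m v(\Delta_m)\,\beta_m,$$
where the sum runs over the $m$ with $\|m\|\le d$ which involve only basic string links of degree $<d$. Each such $\beta_m$ has degree $\le\|m\|$, by the induction hypothesis and Remark \ref{rem:poly}. This proves the claim.

By the claim and Remark \ref{rem:poly}, every $\beta_m$ has degree $\le\|m\|$. So for $\|m\|<k$ it defines a homomorphism $\Z\SL(n)/\F_k\to\Z$. Expanding $\Delta_{m'}$ gives a combination of products which are already in normal form, so
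$$\beta_m(\Delta_{m'})=\prod_j\sum_{s=0}^{m_j'}(-1)^{m_j'-s}\binom{m_j'}{s}\binom{s}{m_j}=\delta_{mm'}.$$
Thus the $\Delta_m$ with $\|m\|<k$ are independent modulo $\F_k$. They generate by (\ref{eq:expansion}).
\end{proof}

Theorem \ref{thm:allfti} and Claim \ref{claim:kappa} have the following immediate consequence.

\begin{corollary}
The algebra of rational finite type invariants of welded string links is generated by the Milnor invariants and the coefficients of $\tau$. Every invariant of degree $<k$ with values in a finite cyclic group lifts to an integer-valued invariant of degree $<k$.
\end{corollary}

\section{Finite type invariants of welded links}\label{sec:links}

\subsection{$\w_k$-equivalence for welded links}

\begin{theorem}\label{thm:links}
Let $L,L'\in\wL(n)$ be links which are not $\w_k$-equivalent. Then there are a prime $p$ and a finite type invariant $v\colon\wL(n)\to\Z/p$, constant on $\w_k$-equivalence classes, such that $v(L)\ne v(L')$. Consequently, two welded links agree on all finite type invariants if and only if they are $\w_k$-equivalent for all $k$.
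\end{theorem}

The proof uses a welded version of the Habegger--Lin action \cite{HL,HM}. Consider Gauss diagrams on $2n$ vertical strands, of which $1,\ldots,n$ are oriented upwards and $1',\ldots,n'$ downwards. Let $\mathcal G$ be the monoid of their $\w_k$-equivalence classes, under stacking.

Reversing the orientation of a component respects welded moves and deletion of arrows. On a word presentation, it replaces each arc of this component by its inverse in all labels, and it inverts the labels of the nodes of this component. So it also respects $\w_k$-equivalence. We use it to identify $\mathcal G$ with the finitely generated nilpotent group $\SL(2n)_k$.

This group acts on the set $\SL(n)_k$ on both sides. For $\Sigma\in\mathcal G$ and $T\in\SL(n)_k$, we keep all arrows and concatenate the strands as follows:
\begin{itemize}
\item[$\circ$] the $i$th component of $T\cdot\Sigma$ runs through the strand $i'$ of $\Sigma$, then the $i$th component of $T$, then the strand $i$ of $\Sigma$;
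\item[$\circ$] the $i$th component of $\Sigma\cdot T$ runs through the strand $i$ of $\Sigma$, then the $i$th component of $T$, then the strand $i'$ of $\Sigma$.
\end{itemize}
These are a right and a left action. Let $K_-$ and $K_+$ be the respective stabilizers of $\1$. Let $\cl(\Sigma)$ be the link obtained by joining the strands $i$ and $i'$ at both ends, for all $i$.

\begin{lemma}\label{lem:cosets}
The map $\cl$ induces a bijection from $K_-\backslash\mathcal G/K_+$ to the set of $\w_k$-equivalence classes of $n$-component welded links.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:links}, assuming Lemma \ref{lem:cosets}]
Write $L=\cl(\Sigma)$ and $L'=\cl(\Sigma')$, so that $\Sigma'\notin K_-\Sigma K_+$. By a theorem of J.~Lennox and J.~Wilson \cite{LW}, the product of two subgroups of a polycyclic group is closed in the profinite topology. Hence $K_-\Sigma K_+=\Sigma(\Sigma^{-1}K_-\Sigma)K_+$ is closed, and in some finite quotient of $\mathcal G$ the image of $\Sigma'$ is not in the image of $K_-\Sigma K_+$.

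A finite nilpotent group is the product of its Sylow subgroups. Each of its subgroups, and hence each double coset, is the product of its projections to these factors. So there is a homomorphism $\psi$ from $\mathcal G$ onto a group of prime power order $p^s$ such that $\psi(\Sigma')\notin\psi(K_-\Sigma K_+)$. For $\Theta\in\mathcal G$, set $v(\cl(\Theta))=1\in\Z/p$ if $\psi(\Theta)\in\psi(K_-\Sigma K_+)$, and $v(\cl(\Theta))=0$ otherwise. By Lemma \ref{lem:cosets}, this is a well-defined invariant of $\w_k$-equivalence of links, and it separates $L$ from $L'$.

It remains to see that $v$ is of finite type. By Theorem \ref{thm:normal}, $\psi(\Theta)$ depends only on the residues modulo $p^s$ of the finitely many $\kappa_j(\Theta)$ with $d_j<k$. The functions $t\mapsto\binom tm$ modulo $p$, for $0\le m<p^s$, are $p^s$-periodic, since $(1+X)^{p^s}\equiv1+X^{p^s}$ modulo $p$. They form a basis of the $p^s$-periodic functions $\Z\to\Z/p$, since their matrix of values at $0,\ldots,p^s-1$ is unitriangular. Therefore $v\circ\cl$ is a finite linear combination of the $\beta_m$, and it has degree $<N$ for some $N$ by Theorem \ref{thm:allfti}. Every Gauss diagram of a link is the closure of a diagram on $2n$ strands with the same arrows, so $v$ has degree $<N$ as well.

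The last assertion of the theorem follows, using Lemma \ref{lem:filtration} for the converse.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cosets}]
The link $\cl(\Sigma)$ is the usual closure of the string link $\1\cdot\Sigma$, and also that of $\Sigma\cdot\1$. So its class is unchanged when $\Sigma$ is multiplied on the left by $K_-$ or on the right by $K_+$.

We construct the inverse map. Let $D$ be a Gauss diagram of a link. On the $i$th circle, choose two distinct points $p_i$ and $q_i$ away from the arrows. Cutting at these points gives an element $\Sigma\in\mathcal G$, whose strand $i$ runs from $p_i$ to $q_i$ and whose strand $i'$ runs from $q_i$ to $p_i$. The string link $\1\cdot\Sigma$ is $D$ cut at the points $q_i$ only, so the coset $K_-\Sigma$ does not depend on the $p_i$. Likewise $\Sigma\cdot\1$ is $D$ cut at the points $p_i$ only, so $\Sigma K_+$ does not depend on the $q_i$. Hence $K_-\Sigma K_+$ depends only on $D$.

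A welded move, or a surgery along a w-tree, is supported on finitely many disjoint closed intervals of the circles. If we choose the cut points outside these intervals, it becomes a move or a surgery of the same kind on $\Sigma$. So the double coset depends only on the $\w_k$-equivalence class of $D$. The two maps are inverse to each other by construction.
\end{proof}

\subsection{The degree cannot be bounded}

Changing a label modulo $\Gamma_kF(P)$ affects neither $G/\Gamma_kG$ nor the images of the longitudes in this quotient. So $G/\Gamma_kG$, with the conjugacy classes of the longitudes, is an invariant of $\w_k$-equivalence of links. We use this to show that the degree of $v$ in Theorem \ref{thm:links} cannot be bounded in terms of $n$ and $k$.

\begin{proposition}\label{prop:nobound}
For every $N$, there are $L,L'\in\wL(3)$ such that $L-L'\in\F_N$ and which are not $\w_3$-equivalent.
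\end{proposition}

\begin{proof}
We may assume that $N\ge3$. Let $F$ be the free group on $x,y$. For $w\in F$, let $\theta(w)$ be the link whose first two circles are the arcs $x$ and $y$, without nodes, and whose third circle has one node with label $w$. By (M2) we have $\theta(uv)=\theta(vu)$. By Lemma \ref{lem:filtration}, we get a linear map
$$\theta\colon\Z F/J(F)^N\longrightarrow\Z\wL(3)/\F_N$$
which kills all elements $ab-ba$.

Embed $F$ in the free group $F'$ on $x,s$ by $y=s^2$. The image of $F$ in the finitely generated nilpotent group $F'/\Gamma_NF'$ has finite index, because this is so in the abelianization. Hence there are $m\ge1$ and $w\in F$ such that
\begin{equation}\label{eq:half}
w\equiv s^{-1}x^ms\pmod{\Gamma_NF'}.
\end{equation}
The ring map $\Q\otimes\Z F/J(F)^N\to\Q\otimes\Z F'/J(F')^N$ is an isomorphism: under Magnus expansions, it is the substitution $X\mapsto X$, $Y\mapsto2S+S^2$ of truncated free algebras. So $w$ and $x^m$ are conjugate in $\Q\otimes\Z F/J(F)^N$. It follows that the elements
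$$\xi_j=\theta\big((w-1)^j-(x^m-1)^j\big)$$
vanish after tensoring with $\Q$, that is, they have finite order. Let $r$ be $N!$ times the product of the orders of $\xi_1,\ldots,\xi_{N-1}$. Since $\binom rj=\frac rj\binom{r-1}{j-1}$, we obtain
$$\theta(w^r)-\theta(x^{mr})=\sum_{j=1}^{N-1}\binom rj\xi_j=0\quad\textrm{in }\Z\wL(3)/\F_N.$$

Set $q=mr$, and let $L$ and $L'$ be the links with labels $x^q$ and $w^r$. The third longitude of $L$ is a $q$th power. Write $w=x^ay^b[x,y]^c$ in $F/\Gamma_3F$. Then (\ref{eq:half}) gives $x^as^{2b}[x,s]^{2c}=x^m[x,s]^m$ in $F'/\Gamma_3F'$, so $a=m$, $b=0$ and $2c=m$. Killing the third arc gives a homomorphism $G(L')\to F/\Gamma_3F$, which sends the third longitude to $w^r=x^q[x,y]^{q/2}$. A $q$th root of this element would have the form $x[x,y]^t$, with $t\in\Z$ and $tq=q/2$, which is impossible. So the third longitude of $L'$ is not a $q$th power modulo $\Gamma_3G(L')$, and $L$ and $L'$ are not $\w_3$-equivalent.
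\end{proof}

\subsection{Detecting the unlink}

As usual \cite{Milnor}, the vanishing of all Milnor invariants of length $\le k$ of a link $L$ amounts to the condition that its longitudes lie in $\Gamma_kG(L)$. We use it in this form.

\begin{theorem}\label{thm:unlink}
For a welded link $L$ and $k\ge1$, these conditions are equivalent:
\begin{enumerate}
\item $L$ is $\w_k$-equivalent to the unlink;
\item the longitudes of $L$ lie in $\Gamma_kG(L)$;
\item $L$ has a word presentation $P$ whose labels all lie in $\Gamma_kF(P)$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:links}, this gives the following.

\begin{corollary}\label{cor:unlink}
A welded link agrees with the unlink on all finite type invariants if and only if all its Milnor invariants vanish.
\end{corollary}

For a knot, the longitude lies in $\Gamma_2G$, and $\Gamma_2G=\Gamma_kG$ for all $k\ge2$. So we recover \cite[Thm.~8.1]{MY}.

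\begin{proof}[Proof of Theorem \ref{thm:unlink}]
The implication (3)$\Rightarrow$(1) is Lemma \ref{lem:wk}, and (1)$\Rightarrow$(2) follows from the invariance noted before Proposition \ref{prop:nobound}. Assume (2). Suppose that $L$ has a presentation $P$ with all labels in $\Gamma_dF(P)$, for some $1\le d<k$. We produce one with all labels in $\Gamma_{d+1}$.

Choose a base arc $x_i$ on each circle. Let $\pi$ be the endomorphism of $F(P)$ which sends each arc to the base arc of its circle, and put $g_e=\pi(w_e)$. We may assume that the exponent sums $s_i$ of Section \ref{sec:group} vanish: this is automatic for $d\ge2$, and it is achieved by (M4) for $d=1$. Since $\pi(r_e)\in\Gamma_{d+1}F(P)$, the map $\pi$ induces a homomorphism $G(L)\to F(P)/\Gamma_{d+1}F(P)$. By (2), it kills the longitudes. So the product of the $g_e$ around each circle, starting from the base arc, lies in $\Gamma_{d+1}F(P)$.

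A circle with one node removed is connected. Hence, modulo the relators $r_f$ with $f\ne e$, every arc is conjugate to the base arc of its circle. Applying (M3) to the nodes one after another, as in step (a) of the proof of Lemma \ref{lem:separation}, we arrange that
\begin{equation}\label{eq:base}
w_e\equiv g_e\pmod{\Gamma_{d+1}F(P)}\quad\textrm{for all }e.
\end{equation}

Let $a=e^+=f^-$ be an arc which is not a base arc, and write $w_e=vg_e$ with $v\in\Gamma_{d+1}F(P)$. Split $e$ into two nodes labelled $v$ and $g_e$, with a new arc $a'$ between them. The letter $a$ does not occur in $g_e$. By (M3) we may replace it by $g_e^{-1}a'g_e$ in all other labels, and then merge the node labelled $g_e$ with $f$. The substitution fixes the base arcs and preserves $\Gamma_{d+1}$. So (\ref{eq:base}) still holds, with $(g_e,g_f)$ replaced by $(1,g_eg_f)$.

Do this successively along each circle, starting from the base arc. In the end, all the $g_e$ on the circle are trivial except the last one, which is the product of the original ones. This product lies in $\Gamma_{d+1}$, and hence so do all the labels.
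\end{proof}

\section{Final remarks and questions}\label{sec:end}

\subsection{Ribbon tubes}

Ribbon tubes are the ribbon knotted annuli in the $4$-ball studied in \cite{ABMW}. They have a finite type theory \cite{KS}, and a family of $RC_k$-equivalence relations due to T.~Watanabe \cite{Wat}. We quote the following facts, by which welded results are transferred to dimension $4$ in \cite[\S\S 6.1, 6.4 and 10.2]{MY} and \cite[\S 5]{CM}.
\begin{enumerate}
\item[(a)] The Tube map from $\SL(n)$ to $n$-component ribbon tubes is onto. It identifies $(G(L);x_i,\lambda_i)$ with the fundamental group of the exterior, with its meridians and preferred longitudes \cite{Satoh,ABMW}.
\item[(b)] The images of $\w_k$-equivalent string links are $RC_k$-equivalent, and $RC_k$-equivalent ribbon tubes agree on all invariants of degree $<k$.
\item[(c)] An invariant $v$ of ribbon tubes has degree $<k$ if $v\circ\Tube$ does.
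\end{enumerate}

\begin{corollary}\label{cor:tubes}
Two ribbon tubes are $RC_k$-equivalent if and only if they agree on all finite type invariants of degree $<k$. Moreover, if $\Tube(L)=\Tube(L')$, then $L\weq{k}L'$ for all $k$.
\end{corollary}

\begin{proof}
By (a) and Proposition \ref{prop:invariance}, the invariants in $\V_d$ factor through the Tube map. With Theorem \ref{thm:main}, this gives the second assertion. By (c), they induce invariants of degree $\le d$ of ribbon tubes. So if $\Tube(L)$ and $\Tube(L')$ agree in degrees $<k$, then $L\weq{k}L'$ by Theorem \ref{thm:main}. The first assertion now follows from (b).
\end{proof}

The first assertion was known for one component \cite{Wat,MY} and for $k\le3$ \cite{CM}. The second shows that finite type invariants cannot detect a failure of injectivity of the Tube map on string links, such as the one conjectured in \cite{AMYg}.

\subsection{Alexander polynomials are not enough}

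It is suggested in \cite[\S 10.3]{MY} that Milnor invariants and the normalized Alexander polynomial might determine all finite type invariants of welded string links. Theorem \ref{thm:main} confirms this with $\tau$ in place of the Alexander polynomial. A more literal reading uses the \emph{closure invariants} of \cite{CM}, which come from the Alexander polynomials of the long knots obtained by deleting some components, reversing some others, and joining the remaining ones end to end. These do not suffice as soon as $n\ge2$. Consider
$$L=S_1(w),\qquad w=\big[[x_1,x_2],[x_2,x_1^{-1}y]\big].$$
The word $w$ becomes trivial when $y=x_1$, so all Milnor invariants of $L$ vanish. It lies in the second derived subgroup, and this remains true of the label after deleting, reversing and joining components. Its abelianized Fox derivatives therefore vanish, and all these long knots have trivial Alexander polynomial. However, the class of $L$ in $H_4$ is $W_1(x_1x_2x_2)\,W_1(x_2x_1x_2)^{-1}$, by the Jacobi identity. By the proof of Lemma \ref{lem:values}, the degree $4$ part of $\tau(L)$ is
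$$|X_1X_2X_1X_2|-|X_1X_1X_2X_2|\ne0.$$

\subsection{Questions}

The invariants produced by Theorem \ref{thm:links} take values in finite fields. We do not know whether two welded links which agree on all \emph{rational} finite type invariants must be $\w_k$-equivalent for all $k$.

It would also be interesting to have an exact formula relating $\tau$ to the wheel part of the universal invariant of \cite{WKO2}.

Finally, word presentations rely on the commutation of tails. So our arguments do not apply to virtual string links, and they do not settle the Goussarov--Habiro conjecture for classical string links and $C_k$-equivalence.

\end{document}
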